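\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm,a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{defn}{\textbf{Definition}}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb E}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\M}{\mathbb M}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}

\title{Small scale quantum ergodicity without negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove small scale quantum ergodicity on every closed manifold whose geodesic flow is ergodic and has nonzero Lyapunov exponents. No curvature condition and no rate of mixing is assumed. The symbols may vary at any scale $h^{o(1)}$, and almost all eigenfunctions equidistribute in balls of radius $r$ around almost every point as soon as $r^{n-1}|\log h|\to\infty$. Both ranges are optimal for bases of logarithmic quasimodes.
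\end{abstract}

\section{Introduction}
Small scale quantum ergodicity asks how finely the eigenfunctions of a chaotic system are equidistributed. Let $(\M,g)$ be a closed connected smooth manifold of dimension $n\ge2$. Denote by $G_t$ the unit speed geodesic flow on $S^*\M$, by $\mu$ the normalized Liouville measure, and by $m=\Vol/\Vol(\M)$ the normalized volume. Let $\{u_j\}$ be an orthonormal basis of eigenfunctions (ONBE), $\Delta u_j=\lambda_j^2u_j$, with $\lambda_j$ nondecreasing. Put
$$J(h)=\{j:h^{-1}\le\lambda_j\le h^{-1}+1\},\qquad V_2(h,a)=h^{n-1}\sum_{j\in J(h)}\big|\langle\Op_h(a)u_j,u_j\rangle-\mu(a)\big|^2,$$
where $\Op_h$ is a semiclassical quantization and $\mu(a)=\int_{S^*\M}a\,d\mu$. If $G_t$ is ergodic, then $V_2(h,a)\to0$ for every fixed symbol $a$. This is the theorem of \v Snirel'man, Zelditch and Colin de Verdi\`ere \cite{Sn,Ze1,CdV}.

To pass to small scales, let $h^\rho\le\delta(h)\le1$ for some $\rho<1/2$. The class $S_\delta$ consists of the $h$-dependent symbols on $T^*\M$ with
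$$|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha,\beta}\,\delta(h)^{-|\alpha|-|\beta|}\langle\xi\rangle^{-|\beta|}.$$
Given radii $r(\lambda)$, we write $r_j=r(\lambda_j)$ and compare the mass of $u_j$ in a geodesic ball with its expected value:
$$\Theta_j(x)=\frac1{m(B(x,r_j))}\int_{B(x,r_j)}|u_j|^2\,d\Vol.$$

\begin{thm}[Han \cite{Ha1}]\label{thm:Han}
Let $\M$ be negatively curved, and fix an ONBE.
\begin{enumerate}[(i)]
\item If $\delta=|\log h|^{-\alpha}$ with $\alpha>0$ and $a\in S_\delta$, then $V_2(h,a)=O(|\log h|^{-\beta})$ for all $\beta<1$.
\item If $r(\lambda)=(\log\lambda)^{-\alpha}$ with $\alpha<1/(2n)$, then for each $x\in\M$ we have $\Theta_j(x)\to1$ along a full density subsequence.
\end{enumerate}
\end{thm}

The window in \cite{Ha1} is slightly shorter than $J(h)$, which makes no difference. Han for $\alpha<1/(3n)$, and Hezari and Rivi\`ere \cite{HR} for $\alpha<1/(2n)$, also found a full density subsequence along which $c\le\Theta_j(x)\le C$ for all $x$. These proofs rest on Liverani's exponential decay of correlations \cite{Liv}. We show that no quantitative information on the flow is needed, and we reach smaller scales at the same time. Our hypothesis is the following.
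\begin{itemize}
\item[\textbf{(H)}] The flow $G_t$ is ergodic with respect to $\mu$, and its only zero Lyapunov exponent is the one in the direction of the flow.
\end{itemize}
By Pesin's formula, on a surface (H) means that $G_t$ is ergodic and has positive metric entropy. Our main theorem is the following.

\begin{thm}[Small scale quantum ergodicity]\label{thm:main}
Assume \textup{(H)}. There are $\rho_0,C>0$, depending only on $\M$, with the following property. If $0<\rho\le\rho_0$, $h^\rho\le\delta(h)\le1$, $a\in S_\delta$ and $|a|\le1$, then for every ONBE
$$\limsup_{h\to0}V_2(h,a)\le C\rho.$$
In particular, $V_2(h,a)\to0$ for all $a\in S_\delta$ whenever $\delta(h)=h^{o(1)}$.
\end{thm}

\begin{thm}[Small scale mass equidistribution]\label{thm:mass}
Assume \textup{(H)}. There is a set $\M_0\subset\M$ of full volume, depending only on $\M$, with the following property. Suppose that
$$r(\lambda)\to0,\qquad r(\lambda)^{n-1}\log\lambda\to\infty,$$
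and that $r(\lambda+t)/r(\lambda)\to1$ uniformly in $t\in[0,1]$. Then for every ONBE:
\begin{enumerate}[(i)]
\item for each $x\in\M_0$, we have $\Theta_j(x)\to1$ along a full density subsequence;
\item there is a full density subsequence along which $\int_\M|\Theta_j-1|\,dm\to0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:examples}
Theorems \ref{thm:main} and \ref{thm:mass} hold on all closed nonpositively curved surfaces of negative Euler characteristic, on all closed real-analytic rank one manifolds of nonpositive curvature, and for the metrics on $S^2$ of Donnay \cite{Do} and of Burns and Gerber \cite{BG}.
\end{cor}

Indeed, in rank one the exponents transverse to the flow are nonzero on a set of positive measure \cite{Pe,BB,Bu}. Ergodicity for the first two classes is proved in the recent preprints \cite{RRW} and \cite[Theorem 2.6]{LL}. For the third class, (H) is proved in \cite{Do,BG}.

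In the original setting we recover a rate and all centers, so that both parts of Theorem \ref{thm:Han} are improved.

\begin{thm}\label{thm:neg}
Let $\M$ be negatively curved. Then one can take $\M_0=\M$ in Theorem \ref{thm:mass}. Moreover, for every ONBE, every $\delta$ as in the definition of $S_\delta$, and every $a\in S_\delta$,
$$V_2(h,a)=O\left(\frac{\log(2/\delta)}{|\log h|}\right).$$
\end{thm}

Our proofs apply to a wider class of bases, and in that class the scales above are exactly the right ones.

\begin{defn}[Logarithmic quasimode bases]
An orthonormal basis $\{u_j\}$ of $L^2(\M)$ is a \emph{logarithmic quasimode basis} of width $K\ge0$ if the spectrum of $\sqrt\Delta$ splits into finite sets $I$, called clusters, such that $\diam I\le K/\log(2+\max I)$ and each $u_j$ lies in the spectral subspace of the cluster containing $\lambda_j$. An ONBE has width $0$.
\end{defn}

Write $f_{x,r}=1_{B(x,r)}/m(B(x,r))$ and
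$$D(h,x,r)=h^{n-1}\sum_{j\in J(h)}\big|\langle f_{x,r}u_j,u_j\rangle-1\big|.$$

\begin{thm}[Optimality]\label{thm:opt}\hfill
\begin{enumerate}[(i)]
\item Assume \textup{(H)}. Then $V_2(h,a)\to0$ for all $a\in S_\delta$ and all logarithmic quasimode bases if and only if $\delta(h)=h^{o(1)}$.
\item Assume \textup{(H)}, and let $x\in\M_0$ and $h\le r(h)\to0$. Then $D(h,x,r(h))\to0$ for all logarithmic quasimode bases if and only if $r(h)^{n-1}|\log h|\to\infty$.
\item If $G_t$ is ergodic and all its exponents vanish, then for some $\delta=h^{o(1)}$, some $a\in S_\delta$ and some logarithmic quasimode basis, $V_2(h,a)\not\to0$.
\end{enumerate}
\end{thm}

Thus, on a surface with ergodic geodesic flow, quantum ergodicity of these bases at all subpolynomial scales is equivalent to positivity of the metric entropy.

Han asked whether exact eigenfunctions equidistribute in balls of radius $\lambda^{-\rho}$. We do not settle this question. We do show that going below the range of Theorem \ref{thm:mass} would have strong spectral consequences.

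\begin{prop}\label{prop:mult}
Let $\M$ be any closed manifold and $x\in\M$. Let $r(\lambda)=(\log\lambda)^{-\alpha}$ with $\alpha>0$, or $r(\lambda)=\lambda^{-\rho}$ with $0<\rho<1$. Suppose that every ONBE has a full density subsequence along which $\Theta_j(x)\to1$. Then for any function $\omega(\lambda)\to\infty$, the multiplicity of $\lambda_j$ is at most $\omega(\lambda_j)(r_j\lambda_j)^{n-1}$ for a full density set of $j$.
\end{prop}

\begin{rmk}
In negative curvature, any $\alpha>1/(n-1)$ would therefore improve B\'erard's multiplicity bound $O(\lambda^{n-1}/\log\lambda)$ \cite{Be} for almost all eigenvalues. A polynomial scale would improve it by a power of $\lambda$.
\end{rmk}

\subsection*{Outline and organization}
Section \ref{sec:SA} reduces the theorems to estimates for time averages of length $c|\log h|$. Section \ref{sec:geo} is the core of the paper. There we prove that the ergodic theorem holds uniformly over the observables in question. The reason is a transversality. Weak unstable leaves are transverse to stable leaves and, at almost every point, to the fibers of $S^*\M$. Averaging over these leaves therefore removes the small scale from the observable. The qualitative ergodic theorem applies to the average, and in the case of balls the remainder is controlled by martingale differences. Sections \ref{sec:QE} and \ref{sec:mass} contain the proofs of the positive results, and Section \ref{sec:opt} those of the converse statements.

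\subsection*{A note on the previous works}
The closest results are \cite{Ha1,HR}. The reduction in Section \ref{sec:SA} follows them, Zelditch \cite{Ze2} and Schubert \cite{Sc}. Rivi\`ere \cite{Ri} treated nonpositively curved surfaces at fixed scales. For cat maps, Han \cite{Ha2} determined the critical logarithmic exponents, built quasimode bases that fail below them, and identified multiplicities as the obstruction. Theorem \ref{thm:opt}(ii) and Proposition \ref{prop:mult} are counterparts of this on manifolds.

Lemma \ref{lemma:Hopf} is a variant of Hopf's argument in its weak convergence form (see Coud\`ene \cite{Co}). The martingale step goes back to Gordin \cite{Go}. Marton and Shields \cite{MS} proved an analogous rate-free statement for the empirical distribution of long blocks in weak Bernoulli processes. The use of off-diagonal matrix elements in converse statements appears in Sunada \cite{Su}.

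\section{Semiclassical analysis}\label{sec:SA}
In this section $\M$ is arbitrary. Functions on $\M$ are identified with their pullbacks under $\pi:S^*\M\to\M$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $\|\cdot\|_{(1)}$ and $\|\cdot\|_{(2)}$ for the trace and Hilbert--Schmidt norms, and
$$\Av_Tb=\frac1T\int_0^Tb\circ G_t\,dt.$$

\subsection{Standard estimates}
Let $P=\sqrt\Delta$, let $\{e_k\}$ be an ONBE, and let $\Pi$ be the spectral projector of $P$ onto $[h^{-1}-1,h^{-1}+2]$. H\"ormander's bound \cite{Ho} is
\begin{equation}\label{eq:Hor}
\sum_{|\lambda_k-\lambda|\le2}|e_k(x)|^2\le C(1+\lambda)^{n-1}.
\end{equation}
Hence $\operatorname{rank}\Pi\le Ch^{1-n}$. By Bessel's inequality, every orthonormal family $\{v_i\}$ in the range of $\Pi$ satisfies
\begin{equation}\label{eq:Bessel}
h^{n-1}\sum_i\langle|\varphi|v_i,v_i\rangle\le C\|\varphi\|_1\quad\text{for bounded measurable $\varphi$ on }\M.
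\end{equation}

Fix a linear quantization $\Op$ of functions on $S^*\M$ by classical pseudodifferential operators of order $0$, self-adjoint for real symbols. There are $N$ and $C$, depending only on $\M$, such that
\begin{align}
\|(\Op(b)\Op(b')-\Op(bb'))\Pi\|&\le Ch\|b\|_{C^N}\|b'\|_{C^N},\label{eq:prod}\\
\|(e^{itP}\Op(b)e^{-itP}-\Op(b\circ G_t))\Pi\|&\le Che^{C|t|}\|b\|_{C^N},\label{eq:Egorov}\\
h^{n-1}\|\Op(b)\Pi\|_{(2)}^2&\le C\|b\|_2^2+Ch\|b\|_{C^N}^2.\label{eq:HS}
\end{align}
The first estimate is the product rule. The second follows from the commutator rule, Duhamel's formula and the bound $\|b\circ G_t\|_{C^k}\le C_ke^{C_k|t|}\|b\|_{C^k}$. The third is the short time trace formula applied to $\Op(b)^*\Op(b)$. See \cite{Zw}, \cite[Proposition 1]{Sc} and \cite{DyGu}. Also, for $\varphi\in C^\infty(\M)$ and $a\in S_\delta$,
\begin{equation}\label{eq:compare}
\|(\varphi-\Op(\varphi))\Pi\|\le Ch\|\varphi\|_{C^N},\qquad\|(\Op_h(a)-\Op(a|_{S^*\M}))\Pi\|=O(h\delta^{-N}).
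\end{equation}
The latter holds because a symbol that vanishes on $S^*\M$ is divisible by $|\xi|^2-1$, while $\|(h^2\Delta-1)\Pi\|\le Ch$.

\subsection{Reduction to time averages}
\begin{lemma}\label{lemma:Schatten}
There is $\kappa>0$ such that, for $p\in\{1,2\}$ and real $b$ with $\|b\|_{C^N}\le h^{-\kappa}$,
$$h^{n-1}\|\Pi\Op(b)\Pi\|_{(p)}^p\le C\|b\|_p^p+Ch^\kappa.$$
\end{lemma}
\begin{proof}
For $p=2$ use \eqref{eq:HS}. For $p=1$, write $b=b_1b_2$ with $b_1=(b^2+h^{2\kappa})^{1/4}$. Then $b_2^2\le b_1^2\le|b|+h^\kappa$, and both factors have $C^N$ norm $O(h^{-C\kappa})$. By \eqref{eq:prod},
$$\|\Pi\Op(b)\Pi\|_{(1)}\le\|\Op(b_1)\Pi\|_{(2)}\|\Op(b_2)\Pi\|_{(2)}+Ch^{1-C\kappa}\operatorname{rank}\Pi.$$
Apply \eqref{eq:HS} and take $\kappa$ small.
\end{proof}

\begin{prop}\label{prop:transfer}
After decreasing $\kappa$, the following holds. Let $\{u_j\}$ be a logarithmic quasimode basis of width $K$. Let $p\in\{1,2\}$, let $b$ be real with $\|b\|_{C^N}\le h^{-\kappa}$, and let $T=\tau|\log h|$ with $0<\tau\le\kappa$. Then for small $h$,
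$$h^{n-1}\sum_{j\in J(h)}\big|\langle\Op(b)u_j,u_j\rangle-\mu(b)\big|^p\le C\|\Av_Tb-\mu(b)\|_p^p+C(K\tau)^p\|b\|_p^p+C_Kh^\kappa,$$
where $C$ depends only on $\M$.
\end{prop}
\begin{proof}
By \eqref{eq:compare} we may subtract a constant and assume $\mu(b)=0$. Put $A=\Op(b)$ and $A_T=T^{-1}\int_0^Te^{itP}Ae^{-itP}\,dt$. Let $I$ run over the clusters that meet $[h^{-1},h^{-1}+1]$, and let $\Pi_I\le\Pi$ be their spectral projectors. For any bounded operator $Q$,
$$\sum_{j\in J(h)}|\langle Qu_j,u_j\rangle|^p\le\sum_I\|\Pi_IQ\Pi_I\|_{(p)}^p\le\|\Pi Q\Pi\|_{(p)}^p.$$
If $s\in I$ and $0\le t\le T$, then $\|(e^{-it(P-s)}-1)\Pi_I\|\le K\tau$. Hence
$$\|\Pi_I(A-A_T)\Pi_I\|_{(p)}\le2K\tau\|\Pi_IA\Pi_I\|_{(p)},$$
and therefore
$$\Big(\sum_{j\in J(h)}|\langle Au_j,u_j\rangle|^p\Big)^{1/p}\le\|\Pi A_T\Pi\|_{(p)}+2K\tau\|\Pi A\Pi\|_{(p)}.$$
By \eqref{eq:Egorov}, $\|(A_T-\Op(\Av_Tb))\Pi\|\le Ch^{1-C\kappa}$. Also $\|\Av_Tb\|_{C^N}\le Ch^{-C\kappa}$. If $\kappa$ is small enough, Lemma \ref{lemma:Schatten} applies to both $b$ and $\Av_Tb$ and gives the claim.
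\end{proof}

\section{Geodesic flows with nonzero Lyapunov exponents}\label{sec:geo}
Throughout this section we assume (H). Multiplying $g$ by a constant does not affect the propositions below, and an ergodic flow has an ergodic time-$t$ map for all but countably many $t$. So we may assume that $G_1$ is ergodic and that the injectivity radius exceeds $4$. For $x\in\M$ and $s>0$ we then have
\begin{equation}\label{eq:tube}
\Av_11_{B(x,s)}\le2s,\qquad\mu\{z:\pi G_tz\in B(x,s)\text{ for some }t\in[0,1]\}\le Cs^{n-1}.
\end{equation}
The first bound holds because unit geodesic segments are minimizing. For the second we may take $s\le1$. Each orbit in question then spends a time at least $s$ over $B(x,2s)$ during $[0,2]$, and $m(B(x,2s))\le Cs^n$.

\subsection{Stable and unstable manifolds}
The Oseledets splitting consists of the flow direction and two bundles $E^s,E^u$ of dimension $n-1$. Fix $\chi>0$ smaller than every positive exponent. We use the following facts about the smooth volume preserving map $G_1$.

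\begin{thm}[Pesin; Ledrappier and Strelcyn]\label{thm:Pesin}\hfill
\begin{enumerate}[(a)]
\item There is a full measure set $Z$ of regular points which is a countable union of Borel sets $\Lambda$ with the following property. Each $z\in\Lambda$ lies on a disc $W^s_\loc(z)$ tangent to $E^s(z)$. These discs depend continuously on $z\in\Lambda$ in the $C^1$ topology, and $\diam G_tW^s_\loc(z)\le C_\Lambda e^{-\chi t}$ for $t\ge0$.
\item The holonomy along the discs $W^s_\loc(z)$, $z\in\Lambda$, between two nearby smooth transversals is absolutely continuous, and so is its inverse.
\item There are a measurable partition $\zeta$, refined by $G_{-1}\zeta$, and a finite measurable function $R$, such that the following holds for almost every $z$. The atom $\zeta(z)$ lies in the unstable manifold $W^u(z)$, the conditional measure $\mu_z$ of $\mu$ on $\zeta(z)$ is absolutely continuous with respect to the volume of $W^u(z)$, and
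\begin{equation}\label{eq:back}
\diam G_{-t}\zeta(z)\le R(z)e^{-\chi t}\quad\text{for }t\ge0.
\end{equation}
\end{enumerate}
\end{thm}

For (a) and (b), see \cite{PS} and \cite[Chapters 7 and 8]{BP}. For (c), see \cite[Proposition 3.1]{LS} and \cite[Lemma 3.1.1]{LY}. In their construction a backward iterate of almost every atom lies in a local unstable manifold, which gives \eqref{eq:back}. The absolute continuity of $\mu_z$ comes from the unstable version of (b). At a regular point $y\in W^u(z)$ we have $T_yW^u(z)=E^u(y)$.

Let $\zeta_k=G_{-k}\zeta$, and let $\E_k$ be the conditional expectation with respect to $\zeta_k$. These partitions become finer as $k$ grows, and $\E_k(F\circ G_k)=(\E_0F)\circ G_k$.

By \eqref{eq:back}, $\diam\zeta_k(z)\le R(G_kz)e^{-\chi k}$. Choose $R_0$ with $\mu(R\le R_0)>0$. By Birkhoff's theorem, for almost every $z$ and all large $k$ there is $k'\in[k/2,k]$ with $R(G_{k'}z)\le R_0$. Since $\zeta_k(z)\subset\zeta_{k'}(z)$, after enlarging $R$ we also have
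\begin{equation}\label{eq:fine}
\diam\zeta_k(z)\le R(z)e^{-\chi k/2}\quad\text{for }k\ge0.
\end{equation}

\subsection{A uniform ergodic theorem}
\begin{lemma}\label{lemma:Hopf}
Let $F_i$ be uniformly bounded continuous functions with $\mu(F_i)=0$. Suppose that $\sup_{0\le t\le1}\|F_i\circ G_t-F_i\|_\infty\to0$, and that for each $y\in Z$ the oscillation of $F_i$ on $W^s_\loc(y)$ tends to $0$. Then $\|\E_0F_i\|_1\to0$.
\end{lemma}
\begin{proof}
Every weak-$*$ limit point of $\{F_i\}$ in $L^\infty(\mu)$ is invariant and has mean zero. By ergodicity, $F_i\to0$ weak-$*$.

Put $\sigma_z=\int_0^1(G_t)_*\mu_z\,dt$. Then $\E_0F_i(z)-\int F_i\,d\sigma_z\to0$. By dominated convergence, it suffices to prove that $\int F_i\,d\sigma_z\to0$ for almost every $z$.

Since $\int\sigma_z\,d\mu(z)=\mu$, for almost every $z$ we have $\sigma_z(Z)=1$. Moreover, $\sigma_z$ is absolutely continuous on the $n$-dimensional immersed manifold $\bigcup_tG_tW^u(z)$. At each of its points $y\in Z$, this manifold is transverse to $W^s_\loc(y)$.

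By (a), we can therefore split $\sigma_z$ into countably many positive measures $\sigma$ of the following kind. The measure $\sigma$ is carried by a subset $Y$ of some $\Lambda$, and is absolutely continuous on an $n$-disc $\mathcal D_0\supset Y$. This disc is a leaf of a smooth local foliation $\{\mathcal D_s\}$, where $s$ ranges over a ball in $\mathbb R^{n-1}$, and the stable holonomy $\mathcal H_s:Y\to\mathcal D_s$ is defined for all $s$. As the $F_i$ are uniformly bounded, it suffices to treat one such $\sigma$.

Let $\sigma'$ be the average of $(\mathcal H_s)_*\sigma$ over $s$. By (b) and Fubini's theorem, $\sigma'\ll\mu$. So $\int F_i\,d\sigma'\to0$. Finally, $F_i(\mathcal H_sy)-F_i(y)\to0$ for all $y\in Y$ and all $s$, whence $\int F_i\,d\sigma-\int F_i\,d\sigma'\to0$.
\end{proof}

\begin{prop}\label{prop:uniform}
There is $C>0$ such that for every $\ve>0$,
$$\limsup_{T\to\infty}\ \sup\big\{\|\Av_Tb-\mu(b)\|_2^2:\ b\text{ real},\ |b|\le1,\ \Lip(b)\le e^{\ve T}\big\}\le C\ve.$$
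\end{prop}
\begin{proof}
Take any sequence of admissible pairs $(T,b)$ with $T\to\infty$. After subtracting the mean, we have $\mu(b)=0$, $|b|\le2$ and $\|b\|_2\le1$. Put $L=2\ve T/\chi$, so that
$$\Lip(b)\,e^{-\chi L}\le e^{-\ve T}\to0.$$
We may assume $2L<T$, since otherwise the claim is trivial. By invariance of $\mu$,
$$\|\Av_Tb\|_2^2=\frac2T\int_0^T\Big(1-\frac tT\Big)\mu\big((b\circ G_t)\,b\big)\,dt\le\frac{4L}T+\mu\big(F\cdot(b\circ G_{-L})\big),$$
where
$$F=\frac2T\int_{2L}^T\Big(1-\frac tT\Big)b\circ G_{t-L}\,dt.$$
We have $|F|\le2$, $\mu(F)=0$ and $\|F\circ G_s-F\|_\infty\le Cs/T$ for $s\ge0$. Since $t-L\ge L$ in the integral, the oscillation of $F$ on $W^s_\loc(y)$ tends to $0$ for each $y\in Z$. Thus $\|\E_0F\|_1\to0$ by Lemma \ref{lemma:Hopf}.

On the other hand, by \eqref{eq:back} the oscillation of $b\circ G_{-L}$ on almost every atom of $\zeta$ tends to $0$. So $\|b\circ G_{-L}-\E_0(b\circ G_{-L})\|_1\to0$, and
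$$\mu\big(F\cdot(b\circ G_{-L})\big)=\mu\big((\E_0F)\cdot(b\circ G_{-L})\big)+o(1)=o(1).$$
The proposition follows, as $4L/T=8\ve/\chi$.
\end{proof}

\subsection{Shrinking balls}
Let $\M_0$ be the set of points $x\in\M$ such that
\begin{equation}\label{eq:M0}
\|\Av_Tf_{x,r}-1\|_1\to0\quad\text{as }r\to0\text{ and }Tr^{n-1}\to\infty.
\end{equation}

\begin{prop}\label{prop:balls}
Almost every point of $\M$ belongs to $\M_0$.
\end{prop}

The geometric input is that weak unstable leaves project nondegenerately to $\M$ almost everywhere, even when there are conjugate points.

\begin{lemma}\label{lemma:proj}
For almost every $z$, the measure $\nu_z=\int_0^1(\pi\circ G_t)_*\mu_z\,dt$ is absolutely continuous with respect to $m$.
\end{lemma}
\begin{proof}
Let $y\in W^u(z)$ be regular. The contact form and its differential are invariant under the flow, so both vanish on $E^u(y)$, whose vectors shrink in negative time. Hence the Jacobi fields $Y_v(t)=d(\pi\circ G_t)v$, $v\in E^u(y)$, are normal to the geodesic and form a space of dimension $n-1$ on which
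$$\langle Y_v',Y_w\rangle=\langle Y_v,Y_w'\rangle.$$
Fix $t_0$. If $v\ne0$ and $Y_v(t_0)=0$, then $Y_v'(t_0)$ is nonzero and orthogonal to all $Y_w(t_0)$. Thus the derivatives of the fields that vanish at $t_0$, together with the values of all the fields, span the normal space at $t_0$. It follows that the determinant of $v\mapsto Y_v(t)$ vanishes at most to finite order at $t_0$. So its zeros are isolated.

The map $(y,t)\mapsto\pi G_ty$ from $W^u(z)\times\mathbb R$ to $\M$ is therefore a local diffeomorphism at $(\mu_z\times dt)$-almost every point. As $\mu_z$ is absolutely continuous, so is $\nu_z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:balls}]\hfill

\noindent\textbf{Step 1}. We first choose the center. By Lemma \ref{lemma:proj}, the probability measure $d\nu_z(x)\,d\mu(z)$ has a density $\Phi_x(z)$ with respect to $m\times\mu$. The map $x\mapsto\Phi_x$ is Bochner integrable with values in $L^1(\mu)$. Next, for each integer $\ell\ge1$, the measure
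$$\varphi\mapsto\int_{\{R>\ell\}}\Av_1\varphi\,d\mu$$
on $\M$ has a density $q_\ell\in[0,1]$ with respect to $m$. These densities decrease to $0$ almost everywhere. By the Lebesgue differentiation theorem, which also holds for Bochner integrals, almost every $x$ is a Lebesgue point of $\Phi$ and of every $q_\ell$, and satisfies $q_\ell(x)\to0$. Fix such an $x$, and put
$$B=B(x,r),\qquad F=\Av_1f_{x,r},\qquad L=\lceil6\chi^{-1}\log(1/r)\rceil,\qquad H=\Av_Lf_{x,r}=\frac1L\sum_{k=0}^{L-1}F\circ G_k.$$
Then $\mu(F)=1$, and $0\le F\le Cr^{1-n}$ by \eqref{eq:tube}. Since $\E_0F=\int f_{x,r}(x')\Phi_{x'}\,dm(x')$, our choice of $x$ gives
\begin{equation}\label{eq:Leb}
\|\E_0F-\Phi_x\|_1\to0\quad\text{and}\quad\int_{\{R>1/r\}}F\,d\mu\to0\qquad\text{as }r\to0.
\end{equation}
In particular $\mu(\Phi_x)=1$. Now $\E_0(F\circ G_k)=\E_0\big((\E_0F)\circ G_k\big)$ for $k\ge0$. So the $L^1$ ergodic theorem, applied to the single function $\Phi_x$, yields
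\begin{equation}\label{eq:mean}
\|\E_0H-1\|_1\le\|\E_0F-\Phi_x\|_1+\Big\|\frac1L\sum_{k=0}^{L-1}\Phi_x\circ G_k-1\Big\|_1\to0.
\end{equation}

\noindent\textbf{Step 2}. We show that
\begin{equation}\label{eq:adapted}
\|F-\E_LF\|_1\to0\quad\text{as }r\to0.
\end{equation}
Choose $z$ according to $\mu$, and $y$ according to the conditional measure on $\zeta_L(z)$. Then $y$ also has law $\mu$, and the norm in \eqref{eq:adapted} is at most the expectation of $|F(y)-F(z)|$.

If $d(y,z)\le r^2$, then $|F(y)-F(z)|\le m(B)^{-1}\Av_11_{\mathcal A}(z)$, where $\mathcal A$ is the $Cr^2$-neighborhood of $\partial B$. Such pairs contribute at most $m(\mathcal A)/m(B)\le Cr$. If $d(y,z)>r^2$, then $R(y)$ and $R(z)$ both exceed $1/r$, by \eqref{eq:fine} and $e^{-\chi L/2}\le r^3$. Such pairs contribute at most $2\int_{\{R>1/r\}}F\,d\mu$, which tends to $0$ by \eqref{eq:Leb}.

\noindent\textbf{Step 3}. We show that early returns to $B$ are rare. For an integer $\ell\ge1$, let
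$$\mathcal E=\{z:F(G_{-k}z)>0\text{ for some integer }k\in[\ell,L]\},\qquad\ve_\ell=\limsup_{r\to0}\int_{\mathcal E}F\,d\mu.$$
We claim that $\ve_\ell\to0$ as $\ell\to\infty$.

The set $\mathcal E'=\{\E_01_{\mathcal E}>0\}$ is $\zeta$-measurable and contains $\mathcal E$ up to a null set. If $z\in\mathcal E'$, then $\zeta(z)$ meets $\mathcal E$. If in addition $R(z)\le\ell$, then by \eqref{eq:back} there are $k\in[\ell,L]$ and $t\in[k-1,k]$ with
$$\pi G_{-t}z\in B\big(x,r+\ell e^{-\chi(k-1)}\big).$$
Summing \eqref{eq:tube} over $k$, we obtain
$$\mu(\mathcal E')\le\mu(R>\ell)+CLr^{n-1}+C(\ell e^{-\chi\ell})^{n-1}.$$
Since $Lr^{n-1}\to0$, the quantity $\limsup_{r\to0}\mu(\mathcal E')$ tends to $0$ as $\ell\to\infty$. Moreover,
$$\int_{\mathcal E}F\,d\mu\le\int_{\mathcal E'}\E_0F\,d\mu\le\|\E_0F-\Phi_x\|_1+\int_{\mathcal E'}\Phi_x\,d\mu.$$
The claim follows from \eqref{eq:Leb} and the integrability of $\Phi_x$.

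\noindent\textbf{Step 4}. Fix $\ell$, and let $\tilde F=F\,1_{\mathcal E^c}$. If $\tilde F(G_kz)$ and $\tilde F(G_{k'}z)$ are both positive and $0\le k<k'<L$, then $k'-k<\ell$. So at most $\ell$ of the numbers $\tilde F(G_kz)$, $0\le k<L$, are nonzero, and
$$\frac1L\sum_{k=0}^{L-1}\tilde F\circ G_k\le\beta:=\frac{C\ell r^{1-n}}L.$$
Hence $\|H-\min(H,\beta)\|_1\le\int_{\mathcal E}F\,d\mu$. Define
$$Q=\min\Big(\frac1L\sum_{k=0}^{L-1}(\E_LF)\circ G_k,\ \beta\Big),\qquad U=Q-\E_0Q.$$
By \eqref{eq:adapted} and Step 3, $\limsup_{r\to0}\|H-Q\|_1\le\ve_\ell$. Since $0\le Q\le\beta$ and $\mu(Q)\le1$, we have $\|U\|_2^2\le\|Q\|_2^2\le\beta$.

The function $U\circ G_{iL}$ is $\zeta_{(i+2)L}$-measurable and is annihilated by $\E_{iL}$. So $U\circ G_{iL}$ and $U\circ G_{i'L}$ are orthogonal whenever $|i-i'|\ge2$. With $I=\lfloor T/L\rfloor$, this gives
$$\Big\|\frac1I\sum_{i=0}^{I-1}U\circ G_{iL}\Big\|_2^2\le\frac{3\beta}I=\frac{3C\ell}{IL\,r^{n-1}}.$$
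Let $r\to0$ and $Tr^{n-1}\to\infty$. Then $L/T\to0$, and the last expression tends to $0$. Average the identity
$$H-1=U+(H-Q)+\E_0(Q-H)+(\E_0H-1)$$
over the maps $G_{iL}$, $0\le i<I$. Using \eqref{eq:mean} and $\|\Av_Tf_{x,r}-\Av_{IL}f_{x,r}\|_1\le2L/T$, we obtain
$$\limsup\|\Av_Tf_{x,r}-1\|_1\le2\ve_\ell.$$
Letting $\ell\to\infty$ proves \eqref{eq:M0}.
\end{proof}

\subsection{Negative curvature}
For small $r$, fix a smooth function $0\le b_{x,r}\le1$ on $\M$ that is supported in $B(x,r)$, equals $1$ on $B(x,r-r^2)$, and satisfies $\|b_{x,r}\|_{C^k}\le C_kr^{-2k}$. Then
\begin{equation}\label{eq:smooth}
\tilde f_{x,r}=b_{x,r}/m(B(x,r))\quad\text{satisfies}\quad\|\tilde f_{x,r}-f_{x,r}\|_1\le Cr.
\end{equation}

\begin{prop}\label{prop:neg}
Let $\M$ be negatively curved. Then $\M_0=\M$, and for real $b$ with $|b|\le1$,
$$\|\Av_Tb-\mu(b)\|_2^2\le\frac CT\log(2+\|b\|_{C^1}).$$
\end{prop}
\begin{proof}
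Let $\mathcal C(t)=\mu((b\circ G_t)\,b)-\mu(b)^2$. Then $\|\Av_Tb-\mu(b)\|_2^2\le\frac2T\int_0^\infty|\mathcal C(t)|\,dt$. Liverani's theorem \cite[Corollary 2.5]{Liv} gives $|\mathcal C(t)|\le Ce^{-ct}\|b\|_{C^1}^2$. Together with $|\mathcal C|\le1$, this proves the displayed estimate.

Now take $b=b_{x,r}$ and $B=B(x,r)$. The weak stable foliation is absolutely continuous with continuous positive conditional densities \cite{Ano}, and its leaves are transverse to the fibers of $\pi$. So finitely many foliation boxes cover $S^*\M$, in which every plaque gives conditional measure at most $Cr^n$ to $\pi^{-1}B$.

Suppose that one orbit starting on a plaque lies over $B$ at some time in $[k,k+1]$. Then every orbit starting on that plaque lies over $B(x,r+Ce^{-ck})$ at some time in $[k-C,k+C]$. By \eqref{eq:tube}, such plaques have total measure at most $C(r+e^{-ck})^{n-1}$. Using also $\Av_11_B\le2r$, we get
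$$\int_k^{k+1}\mu((b\circ G_t)\,b)\,dt\le Cr^{n+1}(r+e^{-ck})^{n-1}.$$
We use this bound and $\mu(b)^2\le Cr^{2n}$ for $t\le C\log(1/r)$, and Liverani's bound for larger $t$. The result is
$$\int_0^\infty|\mathcal C(t)|\,dt\le C\big(r^{n+1}+r^{2n}\log(1/r)\big)\le Cr^{n+1}.$$
By \eqref{eq:smooth}, $\|\Av_Tf_{x,r}-1\|_1\le C(Tr^{n-1})^{-1/2}+Cr$ for every $x$.
\end{proof}

\section{Small scale quantum ergodicity: Proofs of Theorems \ref{thm:main} and \ref{thm:neg}}\label{sec:QE}
Put $\rho_0=\kappa/(2N)$. By separating real and imaginary parts, we may assume that $a$ is real. Let $b=a|_{S^*\M}$.

\subsection{Proof of Theorem \ref{thm:main}}
Let $\{u_j\}$ be a logarithmic quasimode basis of width $K$, and let $T=\tau|\log h|$ with $0<\tau\le\kappa$. For small $h$ we have $\|b\|_{C^N}\le h^{-\kappa}$ and $\Lip(b)\le h^{-2\rho}=e^{(2\rho/\tau)T}$. By \eqref{eq:compare} and Propositions \ref{prop:transfer} and \ref{prop:uniform},
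\begin{equation}\label{eq:limsup}
\limsup_{h\to0}V_2(h,a)\le C\Big(\frac\rho\tau+K^2\tau^2\Big).
\end{equation}
Taking $K=0$ and $\tau=\kappa$ proves the theorem. If $\delta=h^{o(1)}$, we may let $\rho\to0$ and then $\tau\to0$ in \eqref{eq:limsup}, for any $K$. This proves the ``if'' part of Theorem \ref{thm:opt}(i).

\subsection{Proof of Theorem \ref{thm:neg}}
The equality $\M_0=\M$ is part of Proposition \ref{prop:neg}. For the values of $h$ with $\delta\ge h^{\rho_0}$, the bound on $V_2$ follows from \eqref{eq:compare} and Propositions \ref{prop:transfer} and \ref{prop:neg}, with $K=0$ and $\tau=\kappa$. For the other values, $\log(2/\delta)/|\log h|\ge\rho_0$, and $V_2=O(1)$ because $\Op_h(a)$ is uniformly bounded on $L^2$ \cite[Theorem 4.23]{Zw}.

\section{Small scale mass equidistribution: Proof of Theorem \ref{thm:mass}}\label{sec:mass}
\noindent\textbf{Step 1}. Let $x\in\M_0$, and let $r=r(h)\to0$ with $r^{n-1}|\log h|\to\infty$. Let $\{u_j\}$ be a logarithmic quasimode basis of width $K$. By \eqref{eq:Bessel} and \eqref{eq:smooth}, replacing $f_{x,r}$ by $\tilde f_{x,r}$ changes $D(h,x,r)$ by $O(r)$. The $C^N$ norm of $\tilde f_{x,r}$ is bounded by a power of $|\log h|$. So \eqref{eq:compare} and Proposition \ref{prop:transfer} with $p=1$ give
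$$D(h,x,r)\le C\|\Av_{\tau|\log h|}f_{x,r}-1\|_1+CK\tau+o(1).$$
The first term tends to $0$ by \eqref{eq:M0}. Since $\tau>0$ is arbitrary, $D(h,x,r)\to0$. This proves the ``if'' part of Theorem \ref{thm:opt}(ii).

\noindent\textbf{Step 2}. Now let $\{u_j\}$ be an ONBE, and take $h=1/k$ and $r=r(k)$ with $k$ an integer. We have $r_j/r\to1$ uniformly in $j\in J(1/k)$. Hence the function $\sup_j|f_{x,r_j}-f_{x,r}|$ tends to $0$ in $L^1$. By Step 1 and \eqref{eq:Bessel},
\begin{equation}\label{eq:window}
k^{1-n}\sum_{j\in J(1/k)}|\Theta_j(x)-1|\to0\quad\text{for }x\in\M_0.
\end{equation}
Summing over $k$ and using Weyl's law, we see that the Ces\`aro means of $|\Theta_j(x)-1|$ tend to $0$. A nonnegative sequence with this property tends to $0$ along a full density subsequence. This proves (i).

Since $f_{x,r_j}\le Cf_{x,2r}$, the left-hand side of \eqref{eq:window} is bounded uniformly in $x\in\M$ and in large $k$, again by \eqref{eq:Bessel}. By dominated convergence we may integrate \eqref{eq:window} over $\M$, and (ii) follows in the same way.

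\section{Optimality: Proofs of Theorem \ref{thm:opt} and Proposition \ref{prop:mult}}\label{sec:opt}
If $G_t$ is ergodic, its periodic orbits have measure zero. By Duistermaat and Guillemin \cite{DuGu}, an interval of fixed length near $h^{-1}$ then contains at least $ch^{1-n}$ of the $\lambda_j$.

\subsection{Almost invariant sets}
\begin{lemma}\label{lemma:set}
Let $G_t$ be ergodic. For large $L$ there are sets $E,\mathcal X\subset S^*\M$ such that
$$\mu(E)=\tfrac12,\qquad\mu(E\triangle G_{-t}E)\le4t/L\ \text{ for }0<t\le L,\qquad\mu(\mathcal X)\le C/L,$$
and $1_E(y)=1_E(z)$ whenever $z\notin\mathcal X$ and $d(G_ty,G_tz)\le L^{-2}$ for all $t\in[0,L]$.
\end{lemma}
\begin{proof}
Let $\Sigma_s$, $0\le s\le1$, be concentric closed discs of radius proportional to $s$ in a small hypersurface transverse to the flow. Let $E_s$ be the set of points whose orbit meets $\Sigma_s$ during $[0,L]$. Then $\mu(E_0)=0$ and $|\mu(E_s)-\mu(E_{s'})|\le CL|s-s'|$. By ergodicity, $\mu(E_1)\to1$ as $L\to\infty$. So some $E=E_s$ has measure $1/2$.

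Let $\phi(u)$ be the measure of the orbits that meet $\Sigma_s$ during $[0,u]$. By invariance, $\phi(u+t)-\phi(u)$ is the measure of those that meet it during $(0,t]$ but not during $[-u,0]$. This is nonincreasing in $u$. Hence
$$\mu(G_{-t}E\setminus E)\le\phi(L+t)-\phi(L)\le1/\lfloor L/t\rfloor\le2t/L,$$
and $E\setminus G_{-t}E$ has the same measure as $G_{-t}E\setminus E$.

Let $\mathcal X$ consist of the $z$ whose orbit comes within $CL^{-2}$ of $\partial\Sigma_s$ during $[0,L]$, or is within $CL^{-2}$ of $\Sigma_s$ at time $0$ or $L$. Then $\mu(\mathcal X)\le C'L\cdot L^{-2}$. If $z\notin\mathcal X$ and $C$ is large, transversality shows that the orbit of $z$ and any $L^{-2}$-close orbit either both cross $\Sigma_s$ during $[0,L]$ or both miss it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}(i) and (iii)}\hfill

\noindent\textbf{Step 1}. Let $G_t$ be ergodic, and let $L=\sigma|\log h|$ with $\sigma>0$ fixed. Suppose that, along a sequence $h\to0$, we have $\delta\ge h^{\rho_0}$ and
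\begin{equation}\label{eq:shadow}
\mu\big\{z:d(G_ty,G_tz)\le L^{-2}\text{ for all }y\in B(z,\delta)\text{ and }t\in[0,L]\big\}\to1.
\end{equation}
We construct $a\in S_\delta$ and a logarithmic quasimode basis with $V_2(h,a)\not\to0$.

Let $b$ be a mollification of $2\cdot1_E-1$ at scale $\delta$, so that $|b|\le1$ and $\|b\|_{C^k}\le C_k\delta^{-k}$. By Lemma \ref{lemma:set} and \eqref{eq:shadow}, $b=2\cdot1_E-1$ outside a set of measure $o(1)$. Thus
$$\mu(b)\to0,\qquad\|1-b^2\|_1\to0,\qquad\|b\circ G_t-b\|_2^2\le16t/L+o(1)\ \text{ for }0\le t\le L.$$
Put $A=\Op(b)$ and $A_{kl}=\langle Ae_l,e_k\rangle$, and let $J'=\{l:\lambda_l-h^{-1}\in[\frac13,\frac23]\}$. By \eqref{eq:prod}, \eqref{eq:compare} and Lemma \ref{lemma:Schatten} applied to $1-b^2$,
$$\sum_{l\in J'}\sum_k|A_{kl}|^2=\#J'+o(h^{1-n})\ge ch^{1-n}.$$
Let $T=\ve L$ with $\ve$ small. By \eqref{eq:Egorov} and \eqref{eq:HS}, for $0\le t\le T$,
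$$\sum_{l\in J'}\sum_k\big|e^{it(\lambda_k-\lambda_l)}-1\big|^2|A_{kl}|^2\le(C\ve+o(1))h^{1-n}.$$
The mean of $|e^{its}-1|^2$ over $t\in[0,T]$ is at least $1$ when $|s|\ge2/T$. So we can fix $\ve$ such that the pairs with $l\in J'$ and $|\lambda_k-\lambda_l|<2/T$ contribute at least $\frac c2h^{1-n}$ to $\sum|A_{kl}|^2$.

Cut the line into intervals $I$ of length $4/T$, with a uniformly random offset. Each of these pairs falls in a single interval with probability at least $1/2$. Hence, for some offset,
$$\sum_{I\subset[h^{-1},h^{-1}+1]}\|\Pi_IA\Pi_I\|_{(2)}^2\ge\frac c4h^{1-n}.$$
Pass to a subsequence of $h$ with disjoint windows. Choose the $u_j$ to diagonalize each of these operators $\Pi_IA\Pi_I$, and keep $u_j=e_j$ elsewhere. This is a logarithmic quasimode basis. Extend $b$ homogeneously and cut it off near $S^*\M$ to get $a\in S_\delta$, with $a=0$ for the other values of $h$. By \eqref{eq:compare}, $V_2(h,a)\ge c/4-o(1)$ along the subsequence.

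\noindent\textbf{Step 2}. If $\delta$ is not $h^{o(1)}$, then $\delta\le h^\rho$ along a sequence, for some $0<\rho\le\rho_0$. Along it, $S_{h^\rho}\subset S_\delta$. Since $\Lip(G_t)\le Ce^{Ct}$, condition \eqref{eq:shadow} holds at the scale $h^\rho$ if $\sigma$ is small. This completes the proof of (i).

For (iii), take $\sigma=1$ and $\rho>0$. Since all exponents vanish, there is $\theta>0$ such that $G_\theta$ is ergodic and $\int\log\|dG_\theta\|\,d\mu<\rho\theta/4$. For small $\eta$, the function $\varphi(z)=\sup_{B(z,\eta)}\log\|dG_\theta\|\ge0$ has mean less than $\rho\theta/3$. By the ergodic theorem,
$$\sum_{0\le i\le L/\theta}\varphi(G_{i\theta}z)\le\rho L/2$$
outside a set of measure $o(1)$. For such $z$, induction on $i$ shows that the orbits starting in $B(z,e^{-\rho L})$ stay within $C_\theta e^{-\rho L/2}$ of the orbit of $z$ up to time $L$. So \eqref{eq:shadow} holds with $\delta=h^\rho$ for every $\rho>0$. By a diagonal argument it holds for some $\delta=h^{o(1)}$, and Step 1 applies.

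\subsection{Proofs of Theorem \ref{thm:opt}(ii) and Proposition \ref{prop:mult}}
\begin{lemma}\label{lemma:rank}
Let $\M$ be any closed manifold, $x\in\M$, $h\le r\le1$ and $\ve>0$. There is a closed subspace $\mathcal N\subset L^2(\M)$ of codimension at most $C\ve^{-2}(r/h)^{n-1}$ such that every orthonormal family $\{v_i\}$ in $\mathcal N\cap\operatorname{Ran}\Pi$ satisfies
$$h^{n-1}\sum_i\langle f_{x,r}v_i,v_i\rangle\le C(\ve^2+r^2).$$
\end{lemma}
\begin{proof}
Put $\lambda=h^{-1}$, $B=B(x,r)$ and $2B=B(x,2r)$. Take an even Schwartz function $\psi\ge0$ with $\psi(0)=1$ and $\hat\psi$ supported in $[-1,1]$, and set
$$q(s)=\frac{\psi(r(s-\lambda))+\psi(r(s+\lambda))}{1+\psi(2r\lambda)},\qquad Q=1_Bq(P).$$
By finite propagation speed, $Q=Q1_{2B}$. By \eqref{eq:Hor} and $r\lambda\ge1$,
$$\|Q\|_{(2)}^2=\int_B\sum_kq(\lambda_k)^2|e_k|^2\,d\Vol\le C(r\lambda)^{n-1}.$$
So the spectral subspace $\mathcal N$ of $Q^*Q$ for $[0,\ve^2]$ has the stated codimension. It is preserved by $1_{2B}$, which commutes with $Q^*Q$. Hence for $v\in\mathcal N$,
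$$\|1_Bv\|\le\ve\|1_{2B}v\|+\|1_B(1-q(P))v\|.$$
Since $|1-q|\le Cr$ on $[\lambda-1,\lambda+2]$, \eqref{eq:Hor} gives $\|1_B(1-q(P))\Pi\|_{(2)}^2\le Cr^{n+2}\lambda^{n-1}$. Square the inequality above, sum over the $v_i$, and apply \eqref{eq:Bessel} to $1_{2B}$.
\end{proof}

We now finish the proof of Theorem \ref{thm:opt}(ii). Suppose that $r^{n-1}|\log h|\le C_0$ along a sequence of $h$ with disjoint windows. Cut $[h^{-1},h^{-1}+1]$ into $\lceil|\log h|/K\rceil$ equal intervals. In the spectral subspace of each interval, choose an orthonormal basis that extends a basis of its intersection with $\mathcal N$. Keep $u_j=e_j$ elsewhere. This is a logarithmic quasimode basis, and at most $CC_0\ve^{-2}K^{-1}h^{1-n}$ of the $u_j$ with $j\in J(h)$ lie outside $\mathcal N$.

For $K$ large in terms of $\ve$, at least half of the $u_j$ with $j\in J(h)$ therefore lie in $\mathcal N$. Lemma \ref{lemma:rank} gives $D(h,x,r)\ge c-C(\ve^2+r^2)$, where $c>0$ is independent of $\ve$. For small $\ve$ this does not tend to $0$.

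To prove Proposition \ref{prop:mult}, we may assume that $\omega$ is nondecreasing. For each large integer $k$, let $\mathcal N_k$ be given by Lemma \ref{lemma:rank} with $h=1/k$, $r=r(k)$ and $\ve=\omega(k)^{-1/4}$. In each eigenspace with frequency in $[k,k+1)$, choose an orthonormal basis that extends a basis of its intersection with $\mathcal N_k$. Let $\mathcal J$ be the set of indices of the basis vectors lying in these intersections.

For $\lambda_j\in[k,k+1)$ we have $f_{x,r_j}\le Cf_{x,r(k)}$. So, by the lemma and Weyl's law, the Ces\`aro means of $1_{\mathcal J}(j)\Theta_j(x)$ tend to $0$. The hypothesis then forces $\mathcal J$ to have density zero. On the other hand, $\operatorname{codim}\mathcal N_k\le C\omega(k)^{1/2}(kr(k))^{n-1}$. For large $k$, an eigenspace of dimension greater than $\omega(\lambda_j)(r_j\lambda_j)^{n-1}$ thus has at least half of its indices in $\mathcal J$. Hence the indices of all such eigenspaces have density zero.

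\subsection{Further investigations}\hfill

\noindent\textbf{(1)}. Uniformity in the center. Theorem \ref{thm:mass} controls almost every center, and most centers simultaneously. It does not give bounds for all centers at once, as \cite{Ha1,HR} do in negative curvature at larger radii. We do not know whether $\M_0=\M$ on every nonpositively curved surface of negative Euler characteristic.

\noindent\textbf{(2)}. Zero exponents. Theorem \ref{thm:opt}(iii) shows that hyperbolicity is necessary on surfaces, for quasimode bases. In dimension $n\ge3$, our results leave open the case in which some, but not all, of the transverse exponents vanish.

\begin{thebibliography}{DuGu}
\bibitem[Ano]{Ano} D. Anosov, \textit{Geodesic flows on closed Riemannian manifolds of negative curvature}. Trudy Mat. Inst. Steklov. 90 (1967).
\bibitem[BB]{BB} W. Ballmann and M. Brin, \textit{On the ergodicity of geodesic flows}. Ergodic Theory Dynam. Systems 2 (1982), 311--315.
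\bibitem[Be]{Be} P. B\'erard, \textit{On the wave equation on a compact Riemannian manifold without conjugate points}. Math. Z. 155 (1977), 249--276.
\bibitem[BG]{BG} K. Burns and M. Gerber, \textit{Real analytic Bernoulli geodesic flows on $S^2$}. Ergodic Theory Dynam. Systems 9 (1989), 27--45.
\bibitem[BP]{BP} L. Barreira and Ya. Pesin, \textit{Nonuniform hyperbolicity}. Cambridge University Press, 2007.
\bibitem[Bu]{Bu} K. Burns, \textit{Hyperbolic behaviour of geodesic flows on manifolds with no focal points}. Ergodic Theory Dynam. Systems 3 (1983), 1--12.
\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \textit{Ergodicit\'e et fonctions propres du laplacien}. Comm. Math. Phys. 102 (1985), 497--502.
\bibitem[Co]{Co} Y. Coud\`ene, \textit{On invariant distributions and mixing}. Ergodic Theory Dynam. Systems 27 (2007), 109--112.
\bibitem[Do]{Do} V. Donnay, \textit{Geodesic flow on the two-sphere. II. Ergodicity}. Lecture Notes in Math. 1342, Springer, 1988, 112--153.
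\bibitem[DuGu]{DuGu} J. J. Duistermaat and V. Guillemin, \textit{The spectrum of positive elliptic operators and periodic bicharacteristics}. Invent. Math. 29 (1975), 39--79.
\bibitem[DyGu]{DyGu} S. Dyatlov and C. Guillarmou, \textit{Microlocal limits of plane waves and Eisenstein functions}. Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 371--448.
\bibitem[Go]{Go} M. Gordin, \textit{The central limit theorem for stationary processes}. Dokl. Akad. Nauk SSSR 188 (1969), 739--741.
\bibitem[Ha1]{Ha1} X. Han, \textit{Small scale quantum ergodicity in negatively curved manifolds}. Nonlinearity 28 (2015), 3263--3288.
\bibitem[Ha2]{Ha2} X. Han, \textit{Small scale quantum ergodicity in cat maps}. arXiv:2005.00648.
\bibitem[Ho]{Ho} L. H\"ormander, \textit{The spectral function of an elliptic operator}. Acta Math. 121 (1968), 193--218.
\bibitem[HR]{HR} H. Hezari and G. Rivi\`ere, \textit{$L^p$ norms, nodal sets, and quantum ergodicity}. Adv. Math. 290 (2016), 938--966.
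\bibitem[Liv]{Liv} C. Liverani, \textit{On contact Anosov flows}. Ann. of Math. 159 (2004), 1275--1312.
\bibitem[LL]{LL} F. Liu and X. Liu, \textit{The ergodicity of geodesic flows on rank one manifolds of nonpositive curvature}. arXiv:2609.12381.
\bibitem[LS]{LS} F. Ledrappier and J.-M. Strelcyn, \textit{A proof of the estimation from below in Pesin's entropy formula}. Ergodic Theory Dynam. Systems 2 (1982), 203--219.
\bibitem[LY]{LY} F. Ledrappier and L.-S. Young, \textit{The metric entropy of diffeomorphisms. I}. Ann. of Math. 122 (1985), 509--539.
\bibitem[MS]{MS} K. Marton and P. Shields, \textit{Entropy and the consistent estimation of joint distributions}. Ann. Probab. 22 (1994), 960--977.
\bibitem[Pe]{Pe} Ya. Pesin, \textit{Characteristic Lyapunov exponents and smooth ergodic theory}. Russian Math. Surveys 32 (1977), no. 4, 55--114.
\bibitem[PS]{PS} C. Pugh and M. Shub, \textit{Ergodic attractors}. Trans. Amer. Math. Soc. 312 (1989), 1--54.
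\bibitem[Ri]{Ri} G. Rivi\`ere, \textit{Remarks on quantum ergodicity}. J. Mod. Dyn. 7 (2013), 119--133.
\bibitem[RRW]{RRW} F. Rodriguez Hertz, J. Rodriguez Hertz, and W. Wu, \textit{Ergodicity of the geodesic flow on nonpositively curved surfaces}. arXiv:2610.27697.
\bibitem[Sc]{Sc} R. Schubert, \textit{Upper bounds on the rate of quantum ergodicity}. Ann. Henri Poincar\'e 7 (2006), 1085--1098.
\bibitem[Sn]{Sn} A. \v Snirel'man, \textit{Ergodic properties of eigenfunctions}. Uspehi Mat. Nauk 29 (1974), no. 6, 181--182.
\bibitem[Su]{Su} T. Sunada, \textit{Quantum ergodicity}. Progress in inverse spectral geometry, Birkh\"auser, 1997, 175--196.
\bibitem[Ze1]{Ze1} S. Zelditch, \textit{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}. Duke Math. J. 55 (1987), 919--941.
\bibitem[Ze2]{Ze2} S. Zelditch, \textit{On the rate of quantum ergodicity. I. Upper bounds}. Comm. Math. Phys. 160 (1994), 81--92.
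\bibitem[Zw]{Zw} M. Zworski, \textit{Semiclassical analysis}. American Mathematical Society, 2012.
\end{thebibliography}
\end{document}
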